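\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bd}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Almost all knots on a template are prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The closed orbits in a hyperbolic invariant set of a flow on $S^3$ can be read off from a branched surface, its template. Birman and Williams expected each template to bound the number of prime factors of its knots. This holds for positive templates but fails in general; some templates carry every knot. We prove that on every transitive template all but a polynomially small fraction of the closed orbits are prime. Moreover almost all of them are hyperbolic, unless the exterior of the template contains an incompressible torus, in which case almost all are satellites.
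\end{abstract}

\subjclass[2020]{37D45; 57K10, 57K32}
\keywords{Hyperbolic flows, templates, prime knots, hyperbolic knots, branched surfaces}
\maketitle

\section{Introduction}

A template is a branched surface with a semi-flow whose closed orbits reproduce, knot for knot, those of a hyperbolic invariant set of a flow. Birman and Williams \cite{BW} used templates to ask which knots a flow produces, and conjectured that on each template the number of prime factors is bounded. The conjecture is false \cite{S1}, and some templates even carry every knot \cite{G}. Sullivan \cite{S2} proved it for positive templates. We show that on every transitive template it holds for almost every closed orbit, and that the bound is one. We also find the geometric type of almost every closed orbit: it is hyperbolic unless the template itself lies essentially inside a knotted solid torus. Nothing is assumed about the embedding.

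Section 2 sets up templates and recalls earlier work. Section 3 puts surfaces in the exterior of a closed orbit into a normal position; this is our main tool. The theorem is stated and proved in Section 4. General references are \cite{GHS} for templates and \cite{BZ} for knots.

\section{Templates}

A template $T$ is made of finitely many bands, each running from a subinterval of a branch line onto a whole branch line. Its graph has a vertex for each branch line and a directed edge, or \emph{letter}, for each band. We call $T$ \emph{transitive} if the graph is strongly connected and is not a single cycle, and we assume this throughout. A \emph{word} is a finite directed path; there is an empty word at each vertex. A word \emph{occurs} in a closed orbit if it is a subword of the orbit's periodic itinerary.

A \emph{timing} is a positive H\"older function $\tau$ on the bi-infinite paths, giving the time spent in the current band. It assigns a period to each closed orbit; $\tau=1$ counts letters. Every one-dimensional basic set of a smooth flow on $S^3$, other than a single orbit, has a transitive template and a timing that reproduce the knot types and periods of its closed orbits \cite{Bo,BW}.

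The \emph{length} $\ell(u)$ of a word is the least time an orbit can take to follow it. It is comparable to the number of letters, and
\[ \ell(u)+\ell(v)\le \ell(uv)\le \ell(u)+\ell(v)+c. \]
Here and below $c$ denotes a positive constant, not always the same. There are a number $h>0$ and a shift-invariant probability measure $\mu$ such that the paths beginning with $u$ have measure $\asymp e^{-h\ell(u)}$. The number of closed orbits of period at most $t$ is $\asymp e^{ht}/t$. See \cite{PP}.

We thicken $T\subset S^3$ as follows. Let $\lambda>1$ be the Perron--Frobenius eigenvalue of the graph. For each vertex $v$ take a rectangle $R_v$ whose width and height are given by the right and left eigenvectors. It is tiled by vertical strips, one for each outgoing letter, and by horizontal strips, one for each incoming letter, in the orders dictated by $T$. The two strips of a letter correspond under a map $(x,y)\mapsto\pm(\lambda x,y/\lambda)+\text{const}$, where the sign records half twisting. Take the boxes $R_v\times[-1,1]$, and for each letter attach a 1--handle from its vertical strip at level $1$ to its horizontal strip at level $-1$. The result is a handlebody $H$, with a flow along the interval factors.

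This is the usual thickened template with the strips widened until no gaps remain. Widening does not change the link of closed orbits, and we identify $H$ with a regular neighborhood of $T$. The \emph{exterior} $E$ of $T$ is the closure of $S^3-H$. Surfaces in $\Int H$ transverse to the flow inherit horizontal and vertical directions.

Identify $R_v$ with $R_v\times\{0\}$. If a word is split at $v$ as $u=u^-u^+$, the \emph{cylinder} $[u^-.u^+]\subset R_v$ is the closed rectangle of points that arrive along $u^-$ and leave along $u^+$. Since there are no gaps, every nonempty open subset of $R_v$ contains a cylinder.

A vertical side of $R_v$ flows into a vertical side of the next rectangle, so it has a single forward itinerary $\sigma$, which is eventually periodic. Likewise a horizontal side has a single backward itinerary $\rho$. An orbit whose future is not eventually some $\sigma$, and whose past is not eventually some $\rho$, stays in $\Int H$ and misses the boundaries of all cylinders. This covers all but finitely many closed orbits. There are finitely many bi-infinite paths $\rho e\sigma$ with $e$ a single letter. We call their subwords \emph{singular}.

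\begin{lem}\label{split}
A word that is not singular has a splitting whose cylinder lies in the interior of its rectangle $R_v$.
\end{lem}

\begin{proof}
Write $u=xey$, where $y$ is the longest proper suffix that begins some $\sigma$. If $ey$ began some $\sigma$, then $x$ would be empty and $u$ singular. So $[x.ey]$ misses the vertical sides. If it met a horizontal side, then $x$ would end some $\rho$ and again $u$ would be singular.
\end{proof}

By a \emph{horseshoe} we mean a rectangle $\Sigma\subset\Int R_v$ with two disjoint vertical strips that flow, in $\Int H$ and preserving both coordinate directions, onto two disjoint horizontal strips. The vertical strips must miss the vertical sides of $\Sigma$ and the horizontal strips its horizontal sides. Except at their ends, the two tubes swept out must miss $\Sigma$ and each other. We write $a$ and $b$ for the words of the tubes. By Smale's homoclinic theorem, every neighborhood of a closed orbit together with a homoclinic orbit, both in $\Int H$, contains a horseshoe. (If $a$ reverses the directions, use $ba^i$ and $ba^{i+2}$ for a suitable $i$.)

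Williams proved that all knots on the Lorenz template are prime \cite{W}. Their geometric type has been studied for many families; see \cite{BK,dPP}. The results closest to ours concern other settings. Fenley, Pinsky and Shannon \cite{FPS} show that closed orbits of Anosov flows are prime, and that filling orbits have hyperbolic complement when the invariant foliations are orientable. They rely on taut foliations, which $S^3$ does not have. Ma \cite{M} and Ito \cite{It} show that random closed braids on a fixed number of strands are hyperbolic, whereas on a template the number of strands grows with the period.

\section{A Normal Position Theorem}

The exterior of a composite knot contains an essential annulus with meridional boundary. The exterior of a nontrivial torus knot or cable knot contains an essential annulus each of whose boundary circles crosses a meridian once. An essential torus in the exterior of a knot $k$ bounds a solid torus $V\supset k$; the core of $V$ is a \emph{companion}, and $k$ is a \emph{satellite}. By Thurston's theorem \cite{T}, a nontrivial knot that is neither a torus knot nor a satellite is hyperbolic.

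A closed orbit $k$ crosses a surface transverse to the flow always in the same direction. So for a transverse disk $D$ with $\bd D\cap k=\emptyset$,
\begin{equation}\label{lk}
\#(D\cap k)=|\operatorname{lk}(\bd D,k)|.
\end{equation}

A \emph{block} is a compact 3--manifold with corners $U\subset S^3$, possibly disconnected, whose boundary lies in $\Int H$ and consists of two surfaces transverse to the flow. Orbits enter through the \emph{entrance face} $\bd_-U$ and leave through the \emph{exit face} $\bd_+U$. The faces meet along their common boundary, the \emph{sutures}, which orbits touch from outside. We use the following existence theorem \cite{WY}; see also \cite{CE}. \emph{For a smooth flow, if the maximal invariant subset $K$ of a compact set lies in the interior of that set, then the set contains a block with $K$ in its interior.}

A \emph{lens} is a thin ball-shaped block made by thickening a transverse disk. A \emph{transit segment} is an orbit segment in $U$ from $\bd_-U$ to $\bd_+U$. There are two ways to modify a block.

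\emph{Trimming.} Remove the orbit segments starting in an open subsurface of $\bd_-U$ whose closure consists of initial points of transit segments. Shrink the new boundary annuli to sutures by sliding the exit face backward along the flow.

\emph{Plumbing.} Suppose a square in $\bd_+U$ flows through the complement of $U$ onto a square in $\bd_-U$. Suppose the sutures meet the first square exactly in one pair of opposite sides, and the second exactly in the other pair. Add the tube swept out. Tilt the walls swept out by the first pair slightly so that they join the entrance face, and the other two walls so that they join the exit face. The long edges of the tube become arcs of sutures, and after rounding creases we have a block. Topologically it is $U$ with the two squares identified.

Let $N$ be the closure of $S^3-U$. Call $U$ \emph{full} if $N\subset\Int H$, the orbit segments in $N$ have bounded length, and the sutures are in general position. The last condition means that a segment touches the sutures at most twice, and that two touchings are transverse as seen along the flow. Then $N$ is a fibered neighborhood of a closed branched surface $B$, obtained by collapsing the segments. The interior of each face embeds in $B$. The branch locus appears in it as a trivalent graph $\Gamma$: at a double point three of the four edges are seen, and the fourth leaves the face on the side away from $U$. The finitely many complementary regions of $\Gamma$ in the faces are the \emph{sectors}.

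Let $k$ be a closed orbit missing the sutures, and $F$ a surface in its exterior. We always make $F$ transverse to $B$, so that $F\cap N$ is a union of fibers. A boundary circle of $F$ on the boundary torus is taken to be either a meridian in $\Int U$ or transverse to all meridians. A \emph{piece} is a component of $F\cap U$. A \emph{corner} of a piece is a point where its boundary crosses a suture, or an arc of its boundary running along $k$. At each corner the boundary changes face, so the number $c(\Phi)$ of corners of a piece $\Phi$ is even. A \emph{bigon} is a disk with two corners.

\begin{thm}\label{normal}
Let $U$ be a full block whose faces are incompressible in $U$. Let $k$ be a closed orbit that misses the sutures and meets every sector.
\begin{enumerate}
\item The knot $k$ is nontrivial.
\item A simple closed curve in $\Int U$ that bounds a disk in $S^3-k$ bounds a disk in $U$.
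\item An essential torus or annulus $F$ in the exterior of $k$ can be isotoped into \emph{normal position}: each piece is a bigon, an annulus without corners, or all of $F$, and each disk in a face bounded by a circle of $F$ meets $k$.
\end{enumerate}
\end{thm}

The ingredients are classical. Collapsing a flow to a branched surface goes back to flow spines \cite{Is}, and the Euler characteristic count is the usual one for branched surfaces \cite{GO}. The hypothesis on sectors is a strong form of Li's condition that there be no sink disk \cite{L}.

\begin{proof}
Let $F$ be a spanning disk for $k$, a disk as in (2), or a surface as in (3). We allow isotopies and the replacement of a subdisk by another disk, keeping $\bd F$ fixed. In case (3) such a replacement is an isotopy, since knot exteriors are irreducible. Minimize first the number of points of $F$ on the branch locus, and then the number of components of $F\cap B$.

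Suppose a circle of $F$ bounds a disk $D$ in a face with $D\cap k=\emptyset$. Take $D$ innermost and regard it as a disk in $B$. A cycle in $\Gamma\cap D$ would surround a sector, so $\Gamma\cap D$ is a forest. Unless it is empty, it has more endpoints on $\bd D$ than trivalent vertices.

The circle $\bd D$ bounds a disk in $F$. Cut $F$ along it, cap off with two parallel copies of $D$, and discard the resulting sphere. The copy on the side of $U$ misses $B$. The other copy meets the branch locus once for each trivalent vertex, on the fourth edge. So the first count drops if $\Gamma\cap D$ is nonempty. Otherwise the first count does not rise and the second drops. Hence there is no such $D$.

Now suppose a piece is a disk whose boundary lies in one face. The boundary bounds a disk in that face by incompressibility, and this disk misses $k$ by \eqref{lk}. We have just excluded that.

Each trivalent vertex of the graph $F\cap B$ accounts for one corner on a suture, and its endpoints are as many as the corners along $k$. Therefore
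\[ \chi(F)=\sum_\Phi\Bigl(\chi(\Phi)-\tfrac12c(\Phi)\Bigr). \]
No term is positive, unless $F$ is a disk as in (2) lying wholly in $U$. This proves (1) and (2). In case (3) all terms vanish.
\end{proof}

\section{The Theorem}

\begin{thm}\label{main}
Let $T$ be a transitive template with a timing. There are a number $\delta>0$ and a set of closed orbits, containing all but a fraction $O(t^{-\delta})$ of those with period at most $t$, with the following properties. Let $k$ belong to the set, and let $T$ be embedded in $S^3$ in any way, with exterior $E$.
\begin{enumerate}
\item The knot $k$ is prime, and is neither a torus knot nor a cable knot.
\item Every closed incompressible surface in $E$ is incompressible in $S^3-k$. Every essential torus in the exterior of $k$ whose companion is prime is isotopic to a torus in $E$.
\item The knot $k$ is hyperbolic if $E$ contains no incompressible torus, and is a satellite otherwise.
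\end{enumerate}
\end{thm}

Thus almost all closed orbits in any one-dimensional basic set in $S^3$ with infinitely many closed orbits are prime. If $E$ is a handlebody, almost all are hyperbolic. This applies to the Lorenz template with any twisting in its two bands, and so to the horseshoe template and to templates that carry every knot \cite{G}. The last examples show that exceptional orbits must be allowed. Note that we count orbits, not knot types.

\medskip\noindent\emph{Proof.}
An embedding affects the construction of $H$ only through the vertical order of the incoming strips. There are finitely many orders, so we may fix $H$. All our choices will be made inside $H$ and serve for every embedding of $H$.

The plan is as follows. We build a full block, and single out the typical orbits by three conditions on their itineraries. Normal position then moves a companion torus off one small transverse disk. Finally the flow spreads this information over all of $H$.

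\begin{lem}\label{outer}
There is a block $U_1$ with incompressible faces such that $E\subset\Int U_1$, the map $\pi_1(E)\to\pi_1(U_1)$ is injective, and $S^3-U_1$ contains a horseshoe.
\end{lem}

\begin{proof}
Fix a horseshoe, and let $\Lambda$ be the union of the orbits that stay in its tubes forever. A \emph{$\Lambda$--rectangle} is a transverse rectangle whose vertical sides are forward asymptotic to $\Lambda$ and whose horizontal sides are backward asymptotic to $\Lambda$. The remote future and past of an itinerary can be prescribed freely. So each interior point of a transverse surface in $\Int H$ lies inside arbitrarily small $\Lambda$--rectangles in that surface.

Cover $\Lambda$ and a spine of $H$ by a connected set $O$ that is a finite union of small open flow boxes over $\Lambda$--rectangles. Every orbit that meets $\overline O$ meets $O$. Slow the flow down so that it extends smoothly by zero over $E$. The maximal invariant subset of $S^3-O$ then contains $E$ and misses $\overline O$. Hence there is a block $U_0\subset S^3-O$ with $E$ in its interior. Adding to it the complementary components that miss $O$, we may assume $S^3-U_0$ is connected.

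The points of $\bd_-U_0$ whose forward orbits stay in $U_0$ form a compact set missing the sutures. Cover it by the interiors of finitely many $\Lambda$--rectangles in $\Int\bd_-U_0$ with pairwise disjoint horizontal sides. Consider the orbit segments in $U_0$ that start outside these interiors, or start on a vertical side, or lie on the backward orbit of a horizontal side. Since $U_0$ misses $\Lambda$, they form a compact family of transit segments. Do the same for the exit face, reversing time and exchanging horizontal with vertical. Trim away a generic neighborhood of both families, and call the result $U'$.

What remains of the horizontal sides is a finite set of disjoint proper arcs in $\bd_-U'$, the \emph{entrance cuts}. They have three properties.
\begin{itemize}
\item[(i)] Each complementary region of the cuts in $\bd_-U'$ lies in a disk in $\bd_-U_0$.
\item[(ii)] The two sides of a cut lie in different regions, since one is inside its rectangle and one is outside.
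\item[(iii)] The backward orbit of a cut never returns to $U'$.
\end{itemize}
There are \emph{exit cuts} with the symmetric properties, and we may assume that no two cuts share an endpoint.

By changing the remote past of each entrance cut and the remote future of each exit cut, we move the cuts slightly so that they are asymptotic to pairwise distinct closed orbits $\gamma_j\subset\Lambda$. Properties (i)--(iii) persist. The half orbits of different cuts are now disjoint; for an entrance cut and an exit cut this follows from (iii).

Surround $\gamma_j$ by a thin solid torus block $A_j$, bounded by two entrance annuli alternating with two exit annuli. An entrance cut flows backward onto an arc in the core of an exit annulus of its $A_j$. The arc is embedded, by (iii). If the annulus is thin enough, a square across it along this arc flows onto a thin neighborhood of the cut, and we plumb. Treat the exit cuts symmetrically. The result $U_1$ is a boundary connected sum of $U'$ with the $A_j$.

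Now $U_1$ retracts onto $U'$, and $U'$ misses a spine of $H$, so $\pi_1(E)$ injects. Choose another closed orbit in $\Lambda$, and a homoclinic orbit for it in $\Lambda$. If the $A_j$ are thin, both miss $U_1$. So the complement of $U_1$ contains a horseshoe.

It remains to prove that $\bd_-U_1$ is incompressible; the exit face is symmetric. The argument resembles Gabai's for Murasugi sums \cite{Ga}. Take a meridian disk $m_j$ of $A_j$ that misses the plumbing square and meets $\bd_-U_1$ in two arcs. Cut $\bd_-U_1$ along all these arcs. Each component is a disk, or a region as in (i) with disks attached along boundary arcs.

No component abuts both arcs of the same $m_j$. For an entrance cut this follows from (ii), because the two entrance annuli of $A_j$ are attached on opposite sides of the cut. For an exit cut, one entrance annulus of $A_j$ is a whole component of $\bd_-U_1$.

Let $\Delta$ be a compressing disk meeting the $m_j$ minimally. There are no circles of intersection. An arc outermost in $\Delta$ would have both ends on the same arc of $m_j\cap\bd_-U_1$. It would then cut off a subdisk of $m_j$ missing the exit face. Surgery along an outermost arc in that subdisk would give a compressing disk with fewer intersections. So $\Delta$ misses the $m_j$, and we may assume $\bd\Delta$ lies in a region as in (i).

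Then $\bd\Delta$ bounds a disk $D\subset\bd_-U_0$. Since $\bd\Delta$ is essential in $\bd_-U_1$, the disk $D$ contains the initial point of a segment that was trimmed away. Close this segment up by a path in $S^3-U_0$. We get a loop that misses $U'$ and links $\bd\Delta$ once. But $\bd\Delta$ is null-homotopic in the retract $U'$, a contradiction.
\end{proof}

Fix a horseshoe outside $U_1$, with rectangle $\Sigma$ and words $a,b$. Take a lens with entrance face $\Sigma$ and plumb on the two tubes. This gives a block $W$, a handlebody of genus two, with faces $P=\bd_-W$ and $P'=\bd_+W$. In the universal cover $\widetilde W$, call the components over $P$ and $P'$ the entrance and exit \emph{sheets}. Two transit segments are \emph{parallel} if they have lifts joining the same two sheets. A transit segment is \emph{central} if it enters between the two horizontal strips and leaves between the two vertical strips.

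\begin{lem}\label{sheets}
\begin{enumerate}
\item Both $P$ and $P'$ are $\pi_1$--injective pairs of pants. No two sutures are homologous in $W$, even up to sign.
\item An entrance sheet and an exit sheet meet in at most one line. They do meet if both are preserved by a nontrivial deck transformation.
\item Let a central segment spell the word $x$ in $a$ and $b$, possibly empty. The two sheets joined by one of its lifts are disjoint, and no other lift of it joins them. Every parallel segment spells a word containing $x$.
\end{enumerate}
\end{lem}

\begin{proof}
The horizontal strips divide $\Sigma$ into a top, a middle and a bottom disk. The face $P$ consists of these three disks and two walls of each tube. Say $a$ arrives on the upper strip. Its walls run from top to top and from bottom to middle. Those of $b$ run from top to middle and from bottom to bottom.

So $P$ retracts onto a graph made of two loops, $a$ and $b$, joined by an arc. This graph immerses in the two-petalled spine of $W$, and no edge leaves its middle vertex. The same holds for $P'$ with time reversed. This gives (1), the sutures having classes $a$, $b$ and $a\pm b$ up to sign.

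Each sheet lies over a subtree of the Cayley tree of $\langle a,b\rangle$, with one disk over each vertex and one wall over each edge. Over a common edge, an entrance sheet and an exit sheet share exactly one arc of suture. Over a common vertex they share one arc of the rim of the lens, except that the two middle disks are disjoint. These arcs join up, and the intersection of two subtrees is connected. Subtrees preserved by the same nontrivial element share its axis. This gives (2).

In (3), let the lift run from the vertex $g$ to $gx$. The entrance subtree contains no edge leaving $g$, and the exit subtree contains no edge arriving at $gx$. If $x$ is nonempty, the subtrees are disjoint and every path between them contains the path $x$ from $g$. If $x$ is empty, they meet only at $g$, where both disks are middle ones. In either case the two sheets determine $g$.
\end{proof}

Choose a small disk $Q\subset P\cap\Sigma$ whose transit segments are central and spell the empty word. Fix a word $w$ with a cylinder $Q_0=[w^-.w^+]\subset\Int Q$. Trim the segments through $Q$ from $W$ to get a block $W^\circ$. We picture it as $W$ with a tube drilled out, and call the wall of the tube the \emph{inner} suture. Its faces are incompressible by Lemma \ref{sheets}(1), since $\bd Q$ links a loop that runs through the tube and returns outside $W$.

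Add finitely many disjoint lenses to $U_1\cup W^\circ$ so that no orbit stays forever in the closure of the complement. This is possible by compactness; the underlying transverse disks are made disjoint by subdividing them and sliding them along the flow. Perturb the sutures into general position and off the countably many closed orbits. We obtain a full block $U$ with incompressible faces, fixed from now on.

Choose words $d'$ and $d$ such that $[d'.]$ crosses $\Sigma$ strictly between its horizontal strips, and $[.d]$ strictly between its vertical strips. For any word $x$ in $a$ and $b$, an occurrence of $d'xd$ gives a central segment spelling $x$. Call a closed orbit $k$ \emph{$n$--typical} if the following hold.
\begin{itemize}
\item[(A)] Every word of length at most $n$ occurs in $k$.
\item[(B)] No singular word of length at least $1.8n$ occurs in $k$.
\item[(C)] For some nonempty word $x$ in $a$ and $b$, the word $d'xd$ occurs in $k$, and $x$ does not occur twice without overlap around $k$.
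\end{itemize}

\begin{lem}\label{count}
Let $e^{hn}=t^{2/3}$. For some $\delta>0$, the number of closed orbits with period in $(t-1,t]$ that are not $n$--typical is $O(e^{ht}t^{-1-\delta})$.
\end{lem}

\begin{proof}
These orbits have between $c_1t$ and $c_2t$ letters, for constants $c_1,c_2>0$. The words in $a$ and $b$ grow exponentially in number with their length. So for a small fixed $\e>0$ there is a set $X$ of $\lfloor t^{3\e}\rfloor$ such words, each with $e^{-h\ell(x)}\asymp t^{-1-2\e}$. Consider four events for a $\mu$--random path.
\begin{itemize}
\item[(a)] Some word of length at most $n$ is missing from the first $c_1t$ letters.
\item[(b)] All words $d'xd$ with $x\in X$ are missing from the first $c_1t$ letters.
\item[(c)] The first $c_2t$ letters contain a singular word with length in $[1.8n,1.8n+c]$.
\item[(d)] The first $c_2t$ letters contain some $x\in X$ twice without overlap.
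\end{itemize}

Divide the first $c_1t$ letters into $\asymp t/\log t$ stretches, each a large multiple of $\log t$ long. Given everything before it, a stretch contains a prescribed word of length at most $n$ with probability at least $ct^{-2/3}$. It contains one of the words in (b) with probability at least $ct^{-1+\e}$, since their cylinders are disjoint. There are only $t^{O(1)}$ words in (a). So (a) and (b) have probability smaller than any power of $1/t$.

There are $O(n^2)$ words in (c), so that event has probability $O(t\,n^2t^{-1.2})$. Event (d) has probability $O(t^2t^{3\e}t^{-2-4\e})=O(t^{-\e})$. Thus the union of the four events has measure $O(t^{-\delta})$.

An orbit that is not $n$--typical can be cut open to give at least $c_1t$ distinct words. For all but $O(\log t)$ of these, every path beginning with the word lies in one of the four events. Each such word has measure $\asymp e^{-ht}$, and a path begins with boundedly many words that come from periods in $(t-1,t]$. The estimate follows.
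\end{proof}

Summing over unit intervals of periods, we see that it suffices to prove (1)--(3) when $k$ is $n$--typical and $n$ is large. Fix such a $k$. Constants below depend on neither $k$ nor $n$.

By (A), $k$ meets every sector, so Theorem \ref{normal} applies. In particular $k$ is nontrivial. A simple closed curve in $E$ that bounds a disk in $S^3-k$ bounds one in $U_1$, and so is null-homotopic in $E$ by Lemma \ref{outer}. This proves the first sentence of (2).

Call the components of $k\cap W$ \emph{strands}. Let $q$ be a strand through $Q$, and let $p$ be the central strand given by (C). By Lemma \ref{sheets}(3), \emph{no other strand is parallel to $p$}. We shall often use the following observation.
\begin{itemize}
\item[($*$)] Let $Y$ and $Y'$ be subsurfaces of an entrance sheet and an exit sheet. Suppose a properly embedded surface in $\widetilde W$ misses the lifted strands and has the same boundary as $Y\cup Y'$. Then every lifted strand entering through $Y$ joins these two sheets.
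\end{itemize}
Indeed $\widetilde W$ is simply connected with connected boundary, so the surface separates $Y\cup Y'$ from the rest of the boundary.

\begin{lem}\label{nocable}
The knot $k$ is neither a torus knot nor a cable knot.
\end{lem}

\begin{proof}
Otherwise put the cabling annulus $F$ in normal position. A piece with a corner along $p$ is a bigon. In a lift, its two corners join the same two sheets. By Lemma \ref{sheets}(3) the second corner is not on a suture, and in fact runs along the same lift of $p$.

Joining the two corners by a rectangle beside $p$ gives an annulus whose ends bound disks in the two sheets. By ($*$) no other strand enters through the disk in $P$. So the side of the bigon in $P$ cobounds a disk in $P-k$ with an arc of the meridian at $p$. By normal position the interior of this disk misses $F$. The side joins the two components of $\bd F$, so $F$ is boundary compressible, a contradiction.
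\end{proof}

\begin{lem}\label{Qone}
Let $F$ be an essential torus or meridional annulus in normal position. There is a disk $Q_1$ with $Q\subset Q_1\subset P$ whose boundary misses $F\cup k$, and which misses $p$.
\end{lem}

\begin{proof}
An arc of $F$ in $P-\Int Q$ with an end on $\bd Q$ is a side of a bigon. By Lemma \ref{sheets}(3), both corners of a lifted bigon lie on the same lift of the inner suture. So the arc cuts off a disk from $P-\Int Q$. Join the corners by a rectangle in the wall of the tube and apply ($*$). It shows that all strands through the disk are parallel to $q$, so $p$ is not among them. Let $Q_1$ be a regular neighborhood of the union of $Q$ and these disks.
\end{proof}

For the next three lemmas, $V$ is a solid torus with $k$ in its interior, whose core is a prime knot and whose boundary is incompressible in $S^3-k$. Let $C$ be the closure of $S^3-V$.

\begin{lem}\label{disk}
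Let $D$ be an embedded transverse disk that meets $k$, with $\bd D\subset\Int V-k$. After an isotopy of $V$ fixing $k\cup\bd D$, we have $D\subset\Int V$.
\end{lem}

\begin{proof}
First remove, innermost first, the circles of $D\cap\bd V$ that surround no point of $k$ in $D$. Each is removed by an isotopy across a ball missing $k$. The ball misses $\bd D$ as well, since $\bd D$ links $k$.

The remaining circles link $k$, so they are essential and parallel on $\bd V$. An innermost one bounds a disk in $V$, so all are meridians. By \eqref{lk} each surrounds the same positive number of points of $k$. Since $C$ misses $k$, every component of $D\cap C$ is therefore an annulus. Meridional annuli in the exterior of a prime knot are boundary parallel, so these can be removed too.
\end{proof}

A \emph{cord} is a path in the exterior of $k$ with both ends on the boundary torus. It is \emph{inner} if it is homotopic into $V$, in the exterior and relative to its ends. This property is unchanged by isotopies of $V$ fixing $k$, and by homotopies that slide the ends. A product of inner cords, joined along the boundary torus, is inner.

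Call a subset of $H$ \emph{good} if all cords in it are inner. Call a word good if its cylinder is good, and \emph{bad} otherwise. Flowing shows that the splitting does not matter. A word containing a good word is good.

\begin{lem}\label{frame}
Suppose $Q_0\subset\Int V$. Then every bad word of length at most $n-c$ is singular.
\end{lem}

\begin{proof}
Let $u$ be a nonsingular word, split as in Lemma \ref{split}. On each side of $[.u^+]$ in $R_v$ there is a cylinder $[.y]$ such that $y$ ends with $w$ and $\ell(y)\le\ell(u^+)+c$. To find it, leave $u^+$ at a letter where one can turn to that side, and then head for $w$. Similarly, above and below $[u^-.]$ there are cylinders $[x.]$ such that $x$ begins with $w$ and $\ell(x)\le\ell(u^-)+c$.

Let $D\supset[u^-.u^+]$ be a rectangle whose four sides run inside these four cylinders. Choose the vertical sides so that their forward itineraries are not eventually periodic and have no common tail. Choose the horizontal sides likewise for the backward itineraries. By Lemma \ref{disk} it suffices to isotope $\bd D$ into $\Int V$ in the complement of $k$.

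Flow each vertical side forward along its word $y$ into $Q_0$, and each horizontal side backward along its word $x$ into $Q_0$. This sweeps out four embedded rectangles missing $k$, which we call \emph{curtains}. The two forward curtains are disjoint, as are the two backward ones. A forward and a backward curtain meet in finitely many orbit segments or points. Extend each of these to an orbit segment $\zeta$ running from the far end of the backward curtain to the far end of the forward curtain.

Let $Z$ be the union of the four far ends and the segments $\zeta$. It meets each curtain in a tree, made of the far end and finitely many orbit segments attached to it. Away from $Z$ the curtains are disjoint. So their union collapses onto $Z$, and an isotopy supported away from $k$ moves $\bd D$ into any given neighborhood of $Z$.

It remains to move $Z$ into $\Int V$. The far ends lie in $Q_0$. Each $\zeta$ runs from $Q_0$ to $Q_0$, misses $\bd Q_0$, and follows a word of length at most $\ell(u)+c\le n$. Divide it into first returns to $Q_0$. The first returns with a given word fill an open flow box, and the boxes of different words are disjoint. By (A), each box that we use contains a segment of $k$. Slide our segments sideways inside their boxes, fixing $k$, until they run close to $k$ except in a thin collar of $Q_0$. Now $Z$ lies near $Q_0\cup k$, and hence in $\Int V$.
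\end{proof}

\begin{lem}\label{spread}
Suppose $Q_0\subset\Int V$. Then the image of $\pi_1(H-k)$ in $\pi_1(S^3-k)$ lies in $\pi_1(V-k)$, the base point being on the boundary torus.
\end{lem}

\begin{proof}
We show that all words are good, including the empty ones. Then each $R_v$ is good. Since $k$ runs through every handle, each cord in $H$ is a product of cords in the $R_v$, and the lemma follows.

\medskip\noindent\textbf{Claim 1}\quad\textsl{Let a rectangle be tiled by good cylinders $[x_i.u]$ with $\ell(x_iu)\le n-c$. Then it is good. The same holds for cylinders $[.uy_i]$.}

\smallskip
Choose a word $y$ of bounded length that can follow $u$ and contains $w$. The good cylinder $[.uy]$ crosses all the tiles, and by (A) it meets each one in a rectangle containing a point of $k$. Whenever a cord passes from one tile to the next, slide the crossing point along their common side into $[.uy]$. The cord becomes a product of cords in the tiles and in $[.uy]$. The second statement is symmetric.

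In particular, a bad word of length at most $n-c$ can be extended by a letter, at whichever end we choose, to a bad word. Suppose now that there is a bad word.

\medskip\noindent\textbf{Claim 2}\quad\textsl{There is a bad word $u$, placed in a bi-infinite path $z$ with only singular subwords, such that every bad extension of $u$ of length at most $0.95n$ follows $z$. The pair $(u,z)$ belongs to a finite list independent of $k$ and $n$.}

\smallskip
The finitely many paths $\rho e\sigma$ are periodic far to the left and far to the right. In each one that is not periodic, choose a subword that covers the part between the two periodic tails, occurs only once in the path, and occurs in no other of these paths up to shift. Call it the \emph{core}. Any long enough central subword will do.

If some core is bad, take it as $u$; Lemma \ref{frame} gives the claim. Otherwise no bad word contains a core. A bad word of length at most $0.95n$ extends by any bounded number of letters at both ends to a bad word, which is singular and contains no core. So the original word lies in one of the finitely many periodic tails. Let $u$ be a bad word of bounded length, long enough to determine its periodic path $z$ and its position there. This proves Claim 2.

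\medskip
Let $x$ and $y$ be the shortest words of length at least $0.9n$ that precede and follow $u$ in $z$. By (B), $xuy$ does not occur, so $[x.uy]$ misses $k$. The rest of the rectangle $[.u]$ is covered by four rectangles, some possibly empty: the parts above and below $[x.u]$, and the parts to the left and right of $[.uy]$.

The part above is tiled by cylinders $[ex'.u]$, where $x'$ is a proper suffix of $x$ and the letter $e$ departs from $z$. These are good by Claim 2, so this part is good by Claim 1. So are the other three.

Since $n$ is large, at least one of the first two parts and one of the last two are nonempty. Each nonempty part has thickness bounded below, because $(u,z)$ comes from a finite list. By (A), each overlap of two parts therefore meets $k$. A cord in $[.u]$ can be pushed off $[x.uy]$, and is then a product of cords in the four parts. So $u$ is good, a contradiction.
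\end{proof}

\begin{lem}\label{prime}
The knot $k$ is prime.
\end{lem}

\begin{proof}
Suppose a sphere factors $k$ nontrivially. By Lemma \ref{Qone} we may assume that it misses $\bd Q_1$. The ball it bounds away from $\bd Q_1$ contains the exterior $C$ of a prime factor of $k$. The complementary solid torus $V$ has boundary incompressible in $S^3-k$. It has a meridian disk $\Delta$ that lies in this ball and meets $k$ once.

By Lemma \ref{disk} we may assume $Q_1\subset\Int V$, with $\Delta$ still missing $\bd Q_1$. By \eqref{lk}, a circle of $\Delta\cap Q_1$ surrounds equally many points of $k$ in both disks. So surgery along innermost disks of $Q_1$ makes $\Delta$ disjoint from $Q_1$, while it still meets $k$ once.

Intersection with $\Delta$ is a homomorphism on $\pi_1(V-k)$. By Lemma \ref{spread} it pulls back to $\pi_1(H-k)$. It kills the meridian of $k$, so it descends to a homomorphism $\omega\colon H_1(H)\to\mathbb Z$ with $\omega(k)=\pm1$.

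Now $H_1(H)$ is generated by a fixed finite set of closed words $y$ beginning with $w$. By (A) each $yyw$ occurs in $k$. This gives two consecutive arcs of $k$ with ends in $Q_0$, and one of them misses $\Delta$. Closing it up in $Q_0$ gives a loop in $H\cap V$ of class $y$ that misses $\Delta$. So $\omega(y)=0$. Hence $\omega=0$, a contradiction.
\end{proof}

This completes the proof of (1).

\begin{lem}\label{torus}
Every essential torus $F$ in the exterior of $k$ whose companion is prime is isotopic to a torus in $E$.
\end{lem}

\begin{proof}
Write $F=\bd V$, put $F$ in normal position, and take $Q_1$ from Lemma \ref{Qone}. We first find a disk in $P$ that contains $Q$ and has its boundary in $V$. The entry point of $p$, also written $p$, lies in $V$. So we ask which pieces in $W^\circ$ can have a curve in $P$ that separates $Q_1$ from $p$. Apart from the bigons on the inner suture, which meet $P$ inside $Q_1$, there are four kinds of pieces meeting $P$.
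\begin{itemize}
\item \emph{Bigons on the outer sutures.} By Lemma \ref{sheets}(2) the corners of a lift lie on one line, so the side in $P$ cuts off a disk. By ($*$), strands through this disk join sheets that meet. So the disk contains neither $p$ nor $Q$.

\item \emph{Annuli from $P$ to $P'$ with essential ends.} By Lemma \ref{sheets}(2) the two sheets joined by a lift meet in a line, to which both ends are parallel. By ($*$), the annulus cut off from $P$ contains neither $p$ nor $Q$.

\item \emph{Annuli from $P$ to $P'$ whose ends bound disks in $P$ and $P'$.} By ($*$) all strands through the disk in $P$ are parallel. If this disk contained $p$, it would meet $k$ only once. An innermost subdisk would then be a meridian disk of $V$ meeting $k$ once, and the companion would be a factor of $k$. By Lemma \ref{prime}, $k$ would be a core of $V$, and $F$ would not be essential. So the disk does not contain $p$.

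\item \emph{Annuli with both ends in $P$.} By Lemma \ref{sheets}(1) the ends cobound a subsurface $Y\subset P$, which is an annulus or two disks. The union of $Y$ and the piece is a closed surface that $k$ crosses in only one direction. So $Y$ misses $k$, and contains neither $p$ nor $Q$. Thus either both ends separate $Q$ from $p$, and they are parallel in the complement of $Q$ and $p$, or neither does.
\end{itemize}

Among the circles of $F$ separating $Q_1$ from $p$, consider those that bound disks in $P$ containing $Q_1$. Let $Q_2$ be slightly larger than the largest of these disks, or let $Q_2=Q_1$ if there are none. By the list above, the curves separating $\bd Q_2$ from $p$ come in pairs. So $\bd Q_2\subset V$. By Lemma \ref{disk} we may assume $Q_0\subset\Int V$, and Lemma \ref{spread} applies.

The group $G=\pi_1(S^3-k)$ acts on the tree dual to $F$. Let $o$ be the vertex whose stabilizer is $\pi_1(V-k)$. Then $\pi_1(H-k)$ fixes $o$, and hence so does $\pi_1(\bd E)$. Since $G$ is generated by $\pi_1(H-k)$ and $\pi_1(E)$ and does not fix $o$, the group $\pi_1(E)$ does not fix $o$.

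Map the universal cover of $E$ equivariantly to the tree, sending each boundary component to the corresponding translate of $o$. The preimage of the midpoints of the edges descends to a closed surface in $\Int E$. By the usual surgery on the map \cite{Sh}, done in the interior, we may take this surface to be incompressible and without spheres. It is nonempty, because $\pi_1(E)$ moves $o$.

Let $F'$ be a component. Its fundamental group maps into a conjugate of $\pi_1(F)$. By the first sentence of (2) it injects into $G$. So $F'$ is an incompressible torus homotopic into $F$, and is therefore isotopic to $F$ \cite{Wa}.
\end{proof}

This gives (2), and it remains to deduce (3). Suppose $k$ is a satellite. The exterior of its companion contains the exterior of a prime factor of that companion. The boundary of the latter is an essential torus for $k$ with prime companion. By Lemma \ref{torus}, $E$ contains an incompressible torus. So if $E$ contains none, then $k$ is hyperbolic by (1) and Thurston's theorem.

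Conversely, let $F$ be an incompressible torus in $E$. By (2) it is incompressible in $S^3-k$. If it were boundary parallel, $k$ would be a core of a solid torus containing $H$. Embedding that solid torus in $S^3$ without knotting would give an embedding of $H$ in which $k$ is trivial. But we have shown that $k$ is nontrivial for every embedding of $H$. So $F$ is essential and $k$ is a satellite. With Lemma \ref{count}, this proves Theorem \ref{main}. \qed

\end{document}
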